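\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[A Hardy space form of Brennan's conjecture for semigroups]{A sharp Hardy space form of Brennan's conjecture for holomorphic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $\phi$ belongs to a continuous semigroup of holomorphic self-maps of the unit disk, then $1/\phi'$ is the Cauchy transform of a finite measure. The derivative $\phi'$ need not be a Cauchy transform, but its weak $H^1$ norm and its Taylor coefficients are bounded by an absolute constant. It follows that the integral means spectrum of semigroups is $\max\{0,|\Re p|-1\}$ for every complex $p$. None of these bounds holds for general conformal self-maps.
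\end{abstract}
\maketitle

\section{Introduction}
Brennan \cite{Bre} asked whether $|f'|^p$ is area integrable for every conformal map $f$ of the unit disk $\D$ and every $p\in(-2,\frac23)$. The question belongs to the study of the integral means spectrum
\[
\beta_f(p)=\limsup_{r\to1^-}\frac{\log\int_\T|f'(r\zeta)^p|\,d\sigma(\zeta)}{\log\frac1{1-r}},
\]
where $\sigma$ is normalized arc length on the unit circle $\T$. Aleman and Kouroupis \cite{AK} answered it for the elements of continuous semigroups. The full conjecture was recently proved by OpenAI \cite{OAI}. Binder, Ivrii, Prause and Smirnov \cite{BIPS} then showed that $\beta_f(p)\le p^2/4$ for bounded $f$ and $p\in[-2,2]$, and announced strict inequality for $0<|p|<2$.

We show that semigroups obey much stronger estimates, which determine their spectrum at every exponent. Let $\K$ be the space of Cauchy transforms
\[
f(z)=\int_\T\frac{d\mu(\zeta)}{1-\overline\zeta z}
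\]
of finite complex measures, normed by the least total variation of $\mu$. Functions in $\K$ have bounded Taylor coefficients and finite weak $H^1$ norm
\[
\norm{f}_{1,\infty}=\sup_{\lambda>0}\ \lambda\,\sigma\Big(\Big\{\zeta\in\T:\sup_{0\le r<1}|f(r\zeta)|>\lambda\Big\}\Big).
\]

\begin{theorem}\label{main}
Let $\{\phi_t\}_{t\ge0}$ be a semigroup with Denjoy--Wolff point $\tau\in\overline\D$, and write $\phi_t(z)=\sum_n a_n(t)z^n$. For every $t\geq0$:
\begin{enumerate}[(i)]
\item $1/\phi_t'\in\K$ and $\norm{1/\phi_t'}_\K\le C(\tau)/|\phi_t'(0)|$;
\item $\norm{\phi_t'}_{1,\infty}\le C$;
\item $|a_n(t)|\le C/n$ for all $n\ge1$.
\end{enumerate}
Here $C$ is absolute and $C(\tau)$ depends only on $\tau$. On the other hand, there is a semigroup for which $\phi_1'\notin\K$.
\end{theorem}

By a \emph{semigroup} we mean a family of holomorphic self-maps of $\D$, not all equal to the identity, such that $\phi_0=\mathrm{id}$, $\phi_{t+s}=\phi_t\circ\phi_s$, and $\phi_t(z)$ is continuous in $t$. Its elements are automatically conformal, see \cite{BCD}.

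\begin{corollary}\label{means}
For every semigroup, every $t\ge0$, $p\in\mathbb R$ and $0<r<1$,
\begin{equation}\label{eq:means}
\int_\T|\phi_t'(r\zeta)|^p\,d\sigma(\zeta)\le M
\begin{cases}
1,&|p|<1,\\
\log\frac{e}{1-r},&|p|=1,\\
(1-r)^{1-|p|},&|p|>1,
\end{cases}
\end{equation}
where $M=C(p)$ if $p\ge0$ and $M=C(p,\tau)|\phi_t'(0)|^p$ if $p<0$. For no $p$ can the order of growth in this uniform estimate be lowered. Moreover,
\[
\sup\beta_{\phi_t}(p)=\max\{0,|\Re p|-1\},\qquad p\in\mathbb C,
\]
the supremum being over all elements of all semigroups.
\end{corollary}

Integrating \eqref{eq:means} in $r$ recovers the theorem of \cite{AK}. The bound for the spectrum persists when elements of different semigroups are composed.

\begin{theorem}\label{comp}
For every semigroup, every $t\geq0$ and $p\in(-1,1)$, the operator $F\mapsto(\phi_t')^p\,F\circ\phi_t$ is bounded on $H^1$. If $\Phi$ is a finite composition of elements of arbitrary semigroups, then $\Phi'$ and $1/\Phi'$ belong to $H^p$ for $0<p<1$, and $\beta_\Phi(p)\le\max\{0,|\Re p|-1\}$ for all $p\in\mathbb C$.
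\end{theorem}

\subsection*{Motivation}
With Brennan's conjecture settled, it is natural to ask what distinguishes semigroups from other conformal self-maps. For $|p|\ge2$ the estimate \eqref{eq:means} now holds for all such maps. This is elementary for $p\ge2$, and for $p\le-2$ it follows from the conjecture by a theorem of Bertilsson \cite{Ber}. The difference lies at the smaller exponents. For each real $p\neq0$ there is a bounded conformal map with $\beta_f(p)>0$, see Makarov \cite{Mak} and \cite[Chapter 8]{Pom}. Hence parts (i) and (ii) of Theorem~\ref{main} fail in general, and so does (iii), by an example of Littlewood \cite{Lit}. Each of the three is therefore an obstruction to embedding a map in a semigroup.

The closest classical results concern bounded starlike functions. For these, the logarithmic bound at $p=1$ is due to Keogh \cite{Keo}, its sharpness to Hayman \cite{Hay}, and the bound $a_n=O(1/n)$ to Clunie and Keogh \cite{CK}. In that case the derivative is a bounded multiple of one function with positive real part. For a semigroup with $\tau=0$ it is a bounded multiple of a quotient of two such functions, and H\"older's inequality gives bounded means only for $|p|<\frac12$. We capture the cancellation in this quotient with Green's formula. The operators in Theorem~\ref{comp} are those which Shimorin \cite{Shi} used, on the Bergman space, to reformulate Brennan's conjecture. Our proofs do not rely on \cite{AK,BIPS,OAI}.

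\subsection*{Notation}
We put $dA=dx\,dy/\pi$ and $T_w(z)=(w-z)/(1-\overline wz)$, and $\partial,\dbar$ are the Wirtinger derivatives. The box over an arc $I\subset\T$ is $S(I)=\{r\zeta:\zeta\in I,\ 1-\sigma(I)\le r<1\}$. The symbols $\lesssim$ and $\sim$ denote one- and two-sided estimates up to a constant, which is absolute unless we indicate otherwise.

\section{Background Material}
\subsection{Semigroups and their generators}
By the theorem of Berkson and Porta \cite{BP}, see also \cite[Chapter 10]{BCD}, each semigroup has a holomorphic generator $G$, which satisfies
\begin{equation}\label{flow}
\frac{\partial\phi_t}{\partial t}=G\circ\phi_t=G\,\phi_t'.
\end{equation}
The generators are exactly the functions
\[
G=QP,\qquad Q(z)=(\tau-z)(1-\overline\tau z),
\]
where $\tau\in\overline\D$ and $P\not\equiv0$ is holomorphic with $\Re P\ge0$. The point $\tau$ is the Denjoy--Wolff point. We will use the inequality $|z-\tau|\le|1-\overline\tau z|$ on $\overline\D$ and the identity
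\begin{equation}\label{Q}
-\overline zQ(z)=|1-\overline\tau z|^2-(1-|z|^2)(1-\overline\tau z).
\end{equation}

Call a semigroup \emph{regular} if $P$ is holomorphic near $\overline\D$ and $\Re P>0$ on $\overline\D$. In that case \eqref{Q} shows that the vector field $G$ points strictly inwards on $\T\setminus\{\tau\}$. Thus, for $t>0$, the map $\phi_t$ is conformal near $\overline\D$ and sends $\overline\D\setminus\{\tau\}$ into $\D\setminus\{\tau\}$. Replacing an arbitrary $P$ by $P(\rho z)+1-\rho$, $0<\rho<1$, produces regular semigroups with the same $\tau$. As $\rho\to1$, their elements converge to $\phi_t$ locally uniformly, by continuous dependence in \eqref{flow}.

On $\D\setminus\{\tau\}$ we define $L=G'/G$ and
\[
\alpha=\frac{\Re P}{|P|},\qquad
\gamma=-\frac{\Re(\overline zG)}{|G|},\qquad
\eta=\frac{1-|z|^2}{|z-\tau|},\qquad
\kappa=\gamma+2\eta.
\]

\begin{lemma}\label{gen}
The following estimates hold.
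\begin{enumerate}[(i)]
\item $0\le\alpha\le\gamma+\eta$. In particular, $\kappa\ge\alpha+\eta$ and $\kappa\ge|\gamma|$.
\item $(1-|z|^2)|L|\le2(\alpha+\eta)$.
\item $\displaystyle |L|^2+|L'|+|Q'/Q|^2+|(Q'/Q)'|\lesssim\Lambda:=\frac{\alpha}{(1-|z|^2)^2}+\frac1{|z-\tau|^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying \eqref{Q} by $P/|G|$ and taking real parts gives
\[
\gamma\ge\frac{|1-\overline\tau z|}{|z-\tau|}\alpha-\eta\ge\alpha-\eta.
\]
For the rest, write $L=Q'/Q+P'/P$. We have $|Q'/Q|\le2/|z-\tau|$ and $|(Q'/Q)'|\le2/|z-\tau|^2$. The Herglotz formula gives $|P'|\le2\Re P/(1-|z|^2)$ and $|P''|\le8\Re P/(1-|z|^2)^2$. Finally, $\alpha^2\le\alpha$.
\end{proof}

\subsection{Cauchy transforms and Hardy spaces}
The facts collected here can be found in \cite{CMR,Gar}. Let $\Pi$ be the Riesz projection of $L^2(\T)$ onto $H^2$. By the Hahn--Banach theorem,
\begin{equation}\label{dual}
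\norm{\Pi f}_\K=\sup\left\{\left|\int_\T f\overline F\,d\sigma\right|:F\text{ a polynomial},\ \norm F_{H^\infty}\le1\right\}.
\end{equation}
If $f$ is holomorphic near $\overline\D$, then
\begin{equation}\label{max}
\norm f_{1,\infty}\lesssim\sup_{\lambda>0}\lambda\,\sigma(\{\zeta\in\T:|f(\zeta)|>\lambda\}).
\end{equation}
Indeed, $|f|^{1/2}$ is dominated by its Poisson integral, and the Hardy--Littlewood maximal operator is bounded on weak $L^2$. Kolmogorov's theorem bounds the right side of \eqref{max} by a multiple of $\norm f_\K$. Applied to dilates, this gives
\begin{equation}\label{kol}
\norm f_{1,\infty}\lesssim\norm f_\K,\qquad f\in\K.
\end{equation}
Both sides of \eqref{kol} are lower semicontinuous under locally uniform convergence, by Fatou's lemma and weak-$*$ compactness, respectively.

Carleson's theorem states that if a positive measure $\mu$ on $\D$ satisfies $\mu(S(I))\le N\sigma(I)$ for all arcs $I$, then $\int|U|\,d\mu\lesssim N\norm U_{H^1}$ for all $U\in H^1$. By Littlewood's subordination principle, composition with a holomorphic self-map $\phi$ is bounded on $H^1$ and on the Bergman space $A^1$, with norm at most $4(1-|\phi(0)|)^{-2}$.

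We use Green's formula in the two forms
\begin{equation}\label{green}
\int_\T r\zeta\,\Psi(r\zeta)\,d\sigma=\int_{r\D}\dbar\Psi\,dA,\qquad
\int_\T r\overline\zeta\,\Psi(r\zeta)\,d\sigma=\int_{r\D}\partial\Psi\,dA.
\end{equation}
Each is valid if $\Psi$ is bounded and locally Lipschitz on $r\overline\D\setminus\{\tau\}$ and the derivative that appears is integrable. To see this, remove a disk of radius $\varepsilon$ about $\tau$; the change in the boundary integral is $O(\varepsilon)$.

\section{Proof of the main result}
\subsection{The reciprocal of the derivative}
For a holomorphic self-map $\phi$ of $\D$ put
\[
Y=1-|\phi|^2,\qquad D=\frac{(1-|z|^2)^2|\phi'|^2}{Y^2}.
\]
The Schwarz--Pick lemma says that $D\le1$. The function $1-D$ will serve as a cutoff. The first inequality below is the known Schwarz--Pick lemma for derivatives, compare \cite{Bea}.

\begin{lemma}\label{defect}
We have $|\partial D|\le2|\phi'|(1-D)/Y$, and
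\[
\int_\D|U|\,\frac{1-D}{Y}\,dA\lesssim\frac{\norm U_{H^1}}{Y(0)},\qquad U\in H^1.
\]
\end{lemma}
\begin{proof}
The first claim reads $(1-|z|^2)|\partial D|\le2\sqrt D(1-D)$, which is invariant under composing $\phi$ with automorphisms on either side. It is therefore enough to check it at $z=0$ for $\phi=b_1z+b_2z^2+\cdots$. In this case $\partial D(0)=2b_2\overline{b_1}$ and $|b_2|\le1-|b_1|^2$.

Put $y=1-|z|^2$. Schwarz's lemma gives $y/Y\le4/Y(0)$. Suppose first that $\phi$ is holomorphic near $\overline\D$ and $|\phi|<1$ there. We compute
\[
\partial\dbar(y^2)=2-4y,\qquad y^2\,\partial\dbar\frac1Y=\frac{2D}{Y}-D.
\]
Since $y^2$ vanishes to second order on $\T$, Green's identity yields
\[
\int_\D\frac{1-D}{Y}\,dA=\int_\D\left(\frac{2y}{Y}-\frac D2\right)dA\le\frac8{Y(0)}.
\]
The resulting inequality extends to every $\phi$ by dilation and Fatou's lemma. Applying it to $\phi\circ T_w$, we find
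\[
\int_\D\frac{1-D}{Y}\,|T_w'|^2\,dA\le\frac8{Y(w)}\le\frac{32}{Y(0)(1-|w|^2)}.
\]
For an arc $I$ with midpoint $\zeta_I$, take $w=(1-\sigma(I))\zeta_I$. Then $|T_w'|\sim1/\sigma(I)$ on $S(I)$, and Carleson's theorem applies with $N\lesssim1/Y(0)$.
\end{proof}

From now until the end of Subsection~\ref{sec:coef}, $\phi=\phi_t$ is an element of a regular semigroup and $t>0$.

\begin{proposition}\label{cauchy}
If $U$ is holomorphic near $\overline\D$, then
\[
\norm{\frac U{\phi'}}_\K\le C(\tau)\left(\frac{\norm U_{H^1}}{|\phi'(0)|}+\int_\D\left|\frac{U'}{\phi'}\right|dA\right).
\]
\end{proposition}
\begin{proof}
Denote the expression in parentheses by $N$, and allow constants to depend on $\tau$. Let $\xi(z)=4z$ for $|z|\le\frac12$ and $\xi(z)=1/\overline z$ for $|z|\ge\frac12$. This function is Lipschitz, it equals $z$ on $\T$, and $\partial\xi=0$ for $|z|>\frac12$. Define
\[
\Psi_1=\xi^2(1-D)\frac{|U|\,\overline G}{|G\circ\phi|},\qquad
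\Psi_2=\xi^3(1-D)\frac{U\,\overline G}{G\circ\phi}.
\]
By \eqref{flow}, $|G|/|G\circ\phi|=1/|\phi'|$. Hence both functions are bounded, and they are locally Lipschitz on $\overline\D\setminus\{\tau\}$. As $\partial\overline G=0$, Lemma~\ref{gen}(ii) and Lemma~\ref{defect} give
\begin{align*}
|\partial\Psi_j|&\lesssim\frac{|U|\mathbf 1_{\{|z|<1/2\}}+|U'|+|U||\partial D|}{|\phi'|}+|U|(1-D)|L\circ\phi|\\
&\lesssim\frac{|U|\mathbf 1_{\{|z|<1/2\}}}{|\phi'|}+\left|\frac{U'}{\phi'}\right|+|U|\frac{1-D}{Y}+|U|\frac{1-D}{|\phi-\tau|}.
\end{align*}
Each of the four terms has integral $\lesssim N$. For the first this is Koebe's distortion theorem, and the second occurs in $N$. For the third we use Lemma~\ref{defect} and $|\phi'(0)|\le Y(0)$. If $|\tau|=1$, the fourth is at most twice the third. If $|\tau|<1$, then $\phi(\tau)=\tau$, and Koebe's theorems give
\[
|\phi(z)-\tau|\ge\tfrac14(1-|\tau|^2)|\phi'(\tau)||T_\tau(z)|\gtrsim|\phi'(0)||z-\tau|,
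\]
while $\int_\D|U||z-\tau|^{-1}dA\lesssim\norm U_{H^1}$. Thus
\begin{equation}\label{psi}
\int_\D|\partial\Psi_j|\,dA\lesssim N,\qquad j=1,2.
\end{equation}

On $\T\setminus\{\tau\}$ we have $|\phi|<1$, and so $D=0$. By \eqref{Q}, the function $X(\zeta)=-\overline\zeta G(\zeta)$ has nonnegative real part on $\T$. Since $\overline\zeta\Psi_1=-\overline X|U|/|G\circ\phi|$ there, \eqref{green} and \eqref{psi} imply
\begin{equation}\label{mass}
\int_\T\frac{|U|\Re X}{|G\circ\phi|}\,d\sigma=-\Re\int_\D\partial\Psi_1\,dA\lesssim N.
\end{equation}
Also $G=-2\zeta\Re X-\zeta^2\overline G$ on $\T$, whence
\[
\frac U{\phi'}=\frac{UG}{G\circ\phi}=-2\zeta\frac{U\Re X}{G\circ\phi}-\overline\zeta\Psi_2.
\]
For a polynomial $F$, another application of \eqref{green} gives
\[
\int_\T\frac U{\phi'}\overline F\,d\sigma=-2\int_\T\zeta\overline F\,\frac{U\Re X}{G\circ\phi}\,d\sigma-\int_\D\overline F\,\partial\Psi_2\,dA.
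\]
By \eqref{psi} and \eqref{mass}, the right side is $O(N\norm F_{H^\infty})$. We conclude by \eqref{dual}.
\end{proof}

\subsection{The weak type estimate}
For $\phi'$ itself, the same approach leads to $\int_\D|G'/G|\,dA$, for which there is no uniform bound. We therefore replace $|G|$ by a comparable function that oscillates less. The construction is a simple case of the stopping time approximation of Varopoulos \cite{Var} and Garnett \cite[Chapter VIII]{Gar}.

\begin{lemma}\label{approx}
For every regular semigroup there is a smooth positive function $m$ on $\overline\D\setminus\{\tau\}$ such that
\[
m\sim|G|\qquad\text{and}\qquad\int_\D|\nabla\log m|\,dA\lesssim1.
\]
\end{lemma}
\begin{proof}
Let $u=\log|P|$. Since $|\nabla\log|Q||\le2/|z-\tau|$, we can take $m=|Q|e^v$ once we have a smooth $v$ on $\overline\D$ with $|v-u|\lesssim1$ and $\int_\D|\nabla v|\,dA\lesssim1$.

Conjugate harmonic functions have the same variance with respect to harmonic measure, and $|\arg P|<\pi/2$. Therefore
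\begin{equation}\label{bmo}
\int_\T|u(\zeta)-u(z)|^2\frac{1-|z|^2}{|\zeta-z|^2}\,d\sigma(\zeta)\le\frac{\pi^2}4,\qquad z\in\D.
\end{equation}
For a dyadic arc $I$, let $u_I$ be the mean of $u$ over $I$, and let $R(I)=\{z\in S(I):|z|<1-\sigma(I)/2\}$. The sets $R(I)$ partition $\D$, and \eqref{bmo} gives $|u-u_I|\lesssim1$ on $R(I)$.

We select dyadic arcs, beginning with $\T$. Once $J$ is selected, we select the maximal dyadic arcs $I\subset J$ with $|u_I-u_J|>1$. We call them the children of $J$ and put $d_I=u_I-u_J$. Then
\[
\int_J|u-u_J|^2d\sigma\ge\sum_{I\text{ child of }J}\left(d_I^2\sigma(I)+\int_I|u-u_I|^2d\sigma\right).
\]
Iterating, and using \eqref{bmo} at $z=0$, we obtain
\[
\sum|d_I|\sigma(I)\le\sum d_I^2\sigma(I)\le\frac{\pi^2}4,
\]
where the sums run over all selected $I\ne\T$.

Set $v_0=u(0)+\sum d_I\mathbf 1_{S(I)}$. The perimeter of $S(I)$ is $O(\sigma(I))$, so the distributional gradient of $v_0$ in $\D$ has total mass $O(1)$. For any dyadic arc $I$ we have $v_0=u_J$ on $R(I)$, where $J$ is the smallest selected arc containing $I$. As $|u_I-u_J|\le1$, it follows that $|v_0-u|\lesssim1$.

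Finally, mollify $v_0$ at scale $\varepsilon$ and let $v(z)$ be the value of the result at $(1-2\varepsilon)z$. Since $u$ is uniformly continuous, $v$ has the required properties for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{weak}
For every automorphism $T$ of $\D$ we have $\norm{(T\circ\phi)'}_{1,\infty}\lesssim1$.
\end{proposition}
\begin{proof}
The semigroup $\{T\circ\phi_s\circ T^{-1}\}$ has generator $\widetilde G=(T'G)\circ T^{-1}$. It is regular, because its Berkson--Porta factor is a positive multiple of $P\circ T^{-1}$. Let $m\sim|\widetilde G|$ be given by Lemma~\ref{approx}, and put
\[
\psi=T\circ\phi,\qquad g=-\frac{m\circ\psi}{G}.
\]
By \eqref{flow}, $\widetilde G\circ\psi=G\psi'$. Using also the univalence of $\psi$, we obtain
\begin{equation}\label{g}
\begin{gathered}
|g|\sim|\psi'|,\qquad\Re(zg)=|g|\gamma,\\
\int_\D|\dbar g|\,dA\lesssim\int_\D|\psi'|^2\,|(\nabla\log m)\circ\psi|\,dA\lesssim1.
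\end{gathered}
\end{equation}
Let $f(\zeta)=\zeta g(\zeta)$ on $\T$. By \eqref{green},
\[
\int_\T Ff\,d\sigma=\int_\D F\,\dbar g\,dA
\]
for every polynomial $F$. Hence $\norm{\Pi\overline f}_\K\lesssim1$ and $|\int_\T f\,d\sigma|\lesssim1$. Since $\Re f\ge0$ on $\T$ by \eqref{Q}, we also get $\norm{\Re f}_{L^1}\lesssim1$. Thus $\Pi f=2\Pi(\Re f)-\Pi\overline f$ has norm $O(1)$ in $\K$. Now
\[
f=\Pi f+\overline{\Pi\overline f}-\int_\T f\,d\sigma,
\]
so \eqref{kol} gives $\sigma(\{|f|>\lambda\})\lesssim1/\lambda$. As $|f|\sim|\psi'|$ on $\T$, the claim follows from \eqref{max}.
\end{proof}

\subsection{Taylor coefficients}\label{sec:coef}
Proposition~\ref{weak} alone gives only $a_n=O(n^{-1}\log n)$. We remove the logarithm by integrating by parts along the flow.

\begin{proposition}\label{coef}
The Taylor coefficients of $\phi$ satisfy $n|a_n|\lesssim1$.
\end{proposition}
\begin{proof}
Since all coefficients have modulus at most $1$, it suffices to estimate $a_{n+1}$ for $n\ge8$. Put $\delta=1/n$ and
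\[
\mathcal A_0=\{2\delta\le1-|z|\le3\delta\},\qquad\mathcal A=\{\delta\le1-|z|\le4\delta\}.
\]

\emph{Step 1: reduction to three integrals.} Write $\phi'=qH$, where $q=1/P$ and $H=P\phi'=(G\circ\phi)/Q$. Let $1-3\delta\le r\le1-2\delta$. Using $q=2\Re q-\overline q$, we get
\[
(n+1)a_{n+1}r^n=2\int_\T\overline\zeta^n(H\Re q)(r\zeta)\,d\sigma-\int_\T H(r\zeta)\,\overline{\zeta^nq(r\zeta)}\,d\sigma.
\]
Expanding in power series and using $k(k-1)\int_\D|z|^{2k-4}(1-|z|^2)\,dA=1$, we see that the last integral equals
\[
r^2\int_\D H''(rz)\,\overline{z^{n-2}q(rz)}\,(1-|z|^2)\,dA(z).
\]
The integral means of $|qH''|$ increase with the radius, so this has modulus at most $4\delta^2\int_\T|qH''|(r\zeta)\,d\sigma$. Note that $|H\Re q|=|\phi'|\alpha$ and $r^n\sim1$. Averaging over $r$ gives
\begin{equation}\label{an}
n|a_{n+1}|\lesssim\frac1\delta\int_{\mathcal A_0}|\phi'|\left(\alpha+\delta^2\left|\frac{H''}{H}\right|\right)dA.
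\end{equation}

We bound $H''/H=(H'/H)'+(H'/H)^2$ in two ways. First, $H'/H=P'/P+\phi''/\phi'$ is $O(1/(1-|z|))$ by the Herglotz formula and univalence. Cauchy's estimate then gives $\delta^2|H''/H|\lesssim1$ on $\mathcal A_0$. Second, \eqref{flow} gives
\[
\frac{H'}H=\phi'\,L\circ\phi-\frac{Q'}Q,\qquad\frac{\phi''}{\phi'}=\phi'\,L\circ\phi-L,
\]
and so $|H''/H|\lesssim|\phi'|^2\Lambda\circ\phi+\Lambda$ by Lemma~\ref{gen}(iii). Since $\min\{1,x^2\}\le x$ for $x\ge0$, the two bounds yield
\[
\delta^2\left|\frac{H''}H\right|\lesssim\alpha+\eta+\frac{\delta|\phi'|}{|\phi-\tau|}+\frac{\delta^2|\phi'|^2\,\alpha\circ\phi}{Y^2}\qquad\text{on }\mathcal A_0.
\]
By \eqref{an} and Lemma~\ref{gen}(i), $n|a_{n+1}|\lesssim I_1+I_2+I_3$, where
\[
I_1=\int_\D\frac{|\phi'|^2}{|\phi-\tau|}\,dA,\qquad
I_2=\frac1\delta\int_{\mathcal A}|\phi'|\kappa\,dA,\qquad
I_3=\delta\int_{\mathcal A_0}\frac{|\phi'|^3\,\alpha\circ\phi}{Y^2}\,dA.
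\]

\emph{Step 2: the integrals $I_1$ and $I_2$.} By univalence, $I_1\le\int_\D|w-\tau|^{-1}dA(w)\lesssim1$. Take $m$ and $g$ as in \eqref{g}, with $T=\mathrm{id}$. By \eqref{green},
\[
\int_\T(|g|\gamma)(r\zeta)\,d\sigma=\Re\int_{r\D}\dbar g\,dA\lesssim1,\qquad0<r<1.
\]
Since $\kappa\ge0$ and $|g|\sim|\phi'|$,
\[
I_2\lesssim\frac1\delta\int_{\mathcal A}|g|(\gamma+2\eta)\,dA\lesssim1+\int_{\mathcal A}\frac{|\phi'|}{|z-\tau|}\,dA.
\]
In the last integral, the region $|z-\tau|<\delta$ contributes $O(1)$, because $|\phi'|\le1/\delta$ on $\mathcal A$. So does the remaining region, by the Cauchy--Schwarz inequality: we have $\int_\D|\phi'|^2dA\le1$ and
\[
\int_{\mathcal A\cap\{|z-\tau|\ge\delta\}}\frac{dA}{|z-\tau|^2}\lesssim\sum_{j\ge0}\frac{2^j\delta^2}{(2^j\delta)^2}\lesssim1.
\]

\emph{Step 3: the integral $I_3$.} Let $\chi$ be the radial, piecewise linear cutoff that equals $1$ on $\mathcal A_0$ and $0$ off $\mathcal A$. Put $\nu=G/|G|$ and $W=\delta|g|^2/Y$. By the Schwarz--Pick lemma, $W\lesssim|\phi'|$ on $\mathcal A$. For real $w$, write $\partial_\nu w=2\Re(\nu\,\partial w)$ for the derivative in the direction $\nu$. The function
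\[
\Psi=\chi W\nu=\frac{\delta\chi\,(m\circ\phi)^2}{Y|G|}\cdot\frac1{\overline G}
\]
is bounded, has compact support in $\D$, and has an integrable gradient. Away from $\tau$ we have $\partial(1/\overline G)=0$. Hence $2\Re\int_\D\partial\Psi\,dA=0$ becomes
\begin{equation}\label{parts}
\int_\D\chi W\frac{\partial_\nu Y}{Y}\,dA=\int_\D W\Big(\partial_\nu\chi-\chi\,\partial_\nu\log|G|+2\chi\,\partial_\nu\log(m\circ\phi)\Big)dA.
\end{equation}
On $\mathcal A$, Lemma~\ref{gen} gives
\[
|\partial_\nu\chi|\le\frac{|\gamma|}{\delta|z|}\lesssim\frac\kappa\delta,\qquad
\big|\partial_\nu\log|G|\big|\le|L|\lesssim\frac\kappa\delta.
\]
Also $|\partial_\nu\log(m\circ\phi)|\le|\phi'||(\nabla\log m)\circ\phi|$. By Step 2 and \eqref{g}, the right side of \eqref{parts} is $O(1)$. On the left, \eqref{flow} gives
\[
\partial_\nu Y=-\frac{2\Re(\overline\phi\;G\circ\phi)}{|G|}=2|\phi'|\,\gamma\circ\phi.
\]
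Finally, $\alpha\circ\phi\le\gamma\circ\phi+Y/|\phi-\tau|$ by Lemma~\ref{gen}(i). Therefore
\begin{align*}
I_3&\lesssim\int_\D\chi W\frac{|\phi'|\,\alpha\circ\phi}{Y}\,dA\\
&\le\frac12\int_\D\chi W\frac{\partial_\nu Y}Y\,dA+\int_\D\frac{\chi W|\phi'|}{|\phi-\tau|}\,dA\lesssim1+I_1\lesssim1.\qedhere
\end{align*}
\end{proof}

\subsection{The derivative need not be a Cauchy transform}
\begin{proposition}\label{counter}
There is a semigroup with $\tau=0$ such that $\phi_1'\notin\K$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the set of holomorphic $q$ on $\D$ with $\Re q>0$ and $q(0)=1$. It is compact and metrizable under locally uniform convergence. To $q\in\mathcal P$ we attach the generator $G=-z/q$, its semigroup $\{\phi_t\}$, and the starlike function $h$ with $zh'/h=q$ and $h'(0)=1$. Then $h\circ\phi_t=e^{-t}h$.

Suppose that $\phi_1'\in\K$ for every $q$. The norm $\norm{\phi_1'}_\K$ is lower semicontinuous in $q$. By Baire's theorem, it is bounded by some $M$ on a nonempty open set $\mathcal U\subset\mathcal P$. By dilation we can choose $q_0\in\mathcal U$, holomorphic near $\overline\D$, and $\varepsilon>0$ such that $\Re q_0\ge2\varepsilon$ and $q_0+\varepsilon b\in\mathcal U$ for all polynomials $b$ with $b(0)=0$ and $\norm b_{H^\infty}\le1$. Fix such a $b$, and let $G,\phi_t,h$ correspond to $q=q_0+\varepsilon b$. This semigroup is regular.

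For large $n$, the function $q_n=q+\varepsilon z^n/(1-z^n)$ belongs to $\mathcal U$. Its starlike function is $h_n=h\,(1-z^n)^{-\varepsilon/n}$. Let $G_n$ be its generator and $\varphi_n$ the element of its semigroup at time $1$. For $s\in(0,1)$ define $x=x_n(s)\in(0,1)$ by $1-x^n=e^{-ns/\varepsilon}$. If $\omega^n=1$, then
\[
h_n(\varphi_n(\omega x))=e^{-1}h_n(\omega x)=e^{s-1}h(\omega x).
\]
This point lies in the compact subset $e^{s-1}h(\overline\D)$ of $h(\D)$, on which $h_n^{-1}\to h^{-1}$ uniformly. Hence $\varphi_n(\omega x)=\phi_{1-s}(\omega)+o(1)$ as $n\to\infty$, uniformly in $\omega$. Moreover, $z\varphi_n'=-q_n\,G_n\circ\varphi_n$ and $n(1-x)q_n(\omega x)\to\varepsilon$. Consequently, uniformly in $\omega$,
\begin{equation}\label{lim}
n(1-x)\varphi_n'(\omega x)=-\varepsilon\overline\omega\,G(\phi_{1-s}(\omega))+o(1).
\end{equation}

Fix $0<s_0<\dots<s_k<1$ and put $x_i=x_n(s_i)$. We claim that, uniformly in $\zeta\in\T$,
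\begin{equation}\label{var}
\sum_{\omega^n=1}\sum_{i=1}^k\left|\frac{1-x_i}{1-\overline\zeta\omega x_i}-\frac{1-x_{i-1}}{1-\overline\zeta\omega x_{i-1}}\right|\le2\pi+o(1).
\end{equation}
Indeed, $x\mapsto(1-x)/(1-\overline\zeta\omega x)$ is constant, or maps $[0,1)$ injectively onto a circular arc or segment in $\overline\D$. So a root $\omega$ nearest to $\zeta$ contributes at most $2\pi$. For the other roots $|1-\overline\zeta\omega x_i|\gtrsim1/n$, and together they contribute $O(kn^2e^{-ns_0/\varepsilon})$.

Integrate \eqref{var} against $|\mu|$, where $\mu$ represents $\varphi_n'$ and has total variation at most $M$. Letting $n\to\infty$ and using \eqref{lim}, we obtain
\[
\int_\T\sum_{i=1}^k\big|G(\phi_{1-s_i}(\omega))-G(\phi_{1-s_{i-1}}(\omega))\big|\,d\sigma(\omega)\le\frac{2\pi M}\varepsilon.
\]
Refining the partition gives, by monotone convergence,
\[
\int_\T\int_0^1|GG'|(\phi_s(\omega))\,ds\,d\sigma(\omega)\le\frac{2\pi M}\varepsilon.
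\]
The map $(s,\omega)\mapsto w=\phi_s(\omega)$ takes $(0,1]\times\T$ bijectively onto $\D\setminus\phi_1(\D)$. From $\log h(w)=\log h(\omega)-s$ we find $dA(w)=2|G(w)|^2\Re q(\omega)\,ds\,d\sigma(\omega)$. Hence $\int_{\D\setminus\phi_1(\D)}|G'/G|\,dA$ is bounded independently of $b$.

Now $|q|$ is bounded above and $\Re(1/q)\ge c>0$, both independently of $b$. In particular $|\phi_1|\le e^{-c}$. Since $G'/G=1/z-q'/q$, the integrals $\int_{e^{-c}<|z|<1}|b'|\,dA$ are uniformly bounded. Passing to Fej\'er means, we conclude that every bounded holomorphic function has an area integrable derivative. This contradicts a theorem of Rudin \cite{Rud}, which provides $b\in H^\infty$ with $\int_0^1|b'(r\zeta)|\,dr=\infty$ for almost every $\zeta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The case $t=0$ is trivial. For regular semigroups, (i), (ii) and (iii) are Proposition~\ref{cauchy} with $U=1$, Proposition~\ref{weak} with $T=\mathrm{id}$, and Proposition~\ref{coef}. All three estimates pass to locally uniform limits, so they hold for every semigroup. The last assertion is Proposition~\ref{counter}.
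\end{proof}

\section{Integral means and compositions}
The following lemma reduces complex exponents to real ones.

\begin{lemma}\label{arg}
For every semigroup and every $t\ge0$, the function $\arg\phi_t'$ is bounded on $\D$.
\end{lemma}
\begin{proof}
We use $\phi_t'=(G\circ\phi_t)/G$. If $|\tau|=1$, then $G=\tau(1-\overline\tau z)^2P$ has bounded argument, and we are done.

If $|\tau|<1$, we may conjugate by an automorphism and assume that $\tau=0$. It then suffices to bound the imaginary part of $\ell=\log(\phi_t/z)$. Let $\lambda=P(0)$. If $\Re\lambda=0$, then $\phi_t$ is a rotation. Otherwise, define $u$ by $zu'=1/P-1/\lambda$ and $u(0)=0$. By the Herglotz formula, $u=-2\int_\T\log(1-\overline\zeta z)\,d\mu(\zeta)$ with $\mu$ positive and finite, so $\Im u$ is bounded. Differentiation in $t$ shows that
\[
\ell/\lambda=u-u\circ\phi_t-t.
\]
Thus $\Im(\ell/\lambda)$ is bounded. So is $\Re\ell$, by the theorems of Schwarz and Koebe. Since $\Re(1/\lambda)>0$, it follows that $\Im\ell$ is bounded.
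\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{means}}]
Let $f=\phi_t'$ or $f=\phi_t'(0)/\phi_t'$. By Theorem~\ref{main} and \eqref{kol}, we have $\norm f_{1,\infty}\le C$ and $|f(z)|\le C/(1-|z|)$, where $C$ depends on $\tau$ only in the second case. For $p>0$,
\[
\int_\T|f(r\zeta)|^p\,d\sigma\le\int_0^{C/(1-r)}p\lambda^{p-1}\min\{1,C/\lambda\}\,d\lambda,
\]
which proves \eqref{eq:means}.

We turn to sharpness, allowing constants to depend on $p$. If $h$ is a bounded starlike function, then $\phi_t=h^{-1}(e^{-t}h)$ is a semigroup. For large $t$ the set $\phi_t(\D)$ is relatively compact in $\D$, and then $|\phi_t'/h'|$ is bounded above and away from zero. The choice $h=z+z^2/2$, with $h'=1+z$, shows that the orders in \eqref{eq:means} are attained for all $p<0$.

For $0\le p<1$ there is nothing to prove. For $p>1$, the automorphism $(z-r)/(1-rz)$ belongs to a semigroup, and its mean at radius $r$ is comparable to $(1-r)^{1-p}$. For $p=1$, take $G=-z(1-z^n)$. With $\rho=1-e^{-n}$,
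\[
\phi_1(z)=e^{-1}z(1-\rho z^n)^{-1/n},\qquad\phi_1'(z)=e^{-1}(1-\rho z^n)^{-1-1/n}.
\]
If $r$ is close to $1$ and $n=\lceil\log\frac1{1-r}\rceil$, then $\rho\ge r$ and
\[
\int_\T|\phi_1'(r\zeta)|\,d\sigma\gtrsim\log\frac1{1-\rho r^n}\ge\log\frac1{(n+1)(1-r)}\gtrsim\log\frac1{1-r}.
\]
These maps have $a_{n+1}=\rho/(en)$, so the order in Theorem~\ref{main}(iii) is sharp as well.

In view of Lemma~\ref{arg}, the formula for the spectrum will follow once we have a single bounded starlike $h$ with $\beta_h(p)\ge p-1$ for $p>1$. Put $r_j=1-2^{-j}$ and
\[
h(z)=z\prod_{j\ge1}(1-r_jz^j)^{-\frac{2}{j^2(j+1)}},\qquad
\frac{zh'(z)}{h(z)}=\sum_{j\ge1}\frac1{j(j+1)}\,\frac{1+r_jz^j}{1-r_jz^j}.
\]
Then $h$ is starlike, $|h|\le4$, and $h'(r_j)\ge2^j/(j+1)^3$. By subharmonicity,
\[
\int_\T|h'(r_{j+1}\zeta)|^p\,d\sigma\gtrsim2^{-j}h'(r_j)^p\ge\frac{2^{j(p-1)}}{(j+1)^{3p}}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{comp}}]
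First let $\phi=\phi_t$, $t>0$, belong to a regular semigroup. Constants may now depend on $\tau$ and on a lower bound for $|\phi'(0)|$, which is also a lower bound for $1-|\phi(0)|^2$. Given an arc $I$ with midpoint $\zeta_I$, put $w=(1-\sigma(I))\zeta_I$ and $U=T_w'\circ\phi$. The norms $\norm{T_w'}_{H^1}$ and $\norm{T_w''}_{A^1}$ are bounded uniformly in $w$. By subordination,
\[
\norm U_{H^1}\lesssim1,\qquad\int_\D\left|\frac{U'}{\phi'}\right|dA=\int_\D|T_w''\circ\phi|\,dA\lesssim1.
\]
Propositions~\ref{cauchy} and~\ref{weak} now show that $U/\phi'$ and $U\phi'$, like $U$, have weak $H^1$ norm $O(1)$. On the set $E=\{\zeta\in\T:\phi(\zeta)\in S(I)\}$ we have $|U|\sim1/\sigma(I)$. Hence
\[
\sigma\big(\{\zeta\in E:|\phi'(\zeta)|^{\pm1}>\lambda\}\big)\lesssim\sigma(I)\min\{1,1/\lambda\},
\]
and so $\int_E|\phi'|^p\,d\sigma\lesssim\sigma(I)/(1-|p|)$ for $|p|<1$. Carleson's theorem, applied to the image of $|\phi'|^p\,d\sigma$ under $\phi$, gives
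\[
\norm{(\phi')^p\,F\circ\phi}_{H^1}\lesssim\frac{\norm F_{H^1}}{1-|p|}
\]
for polynomials $F$. By locally uniform approximation, this extends to all semigroups and all $F\in H^1$.

If $\Phi$ is a finite composition of semigroup elements, then by the chain rule $F\mapsto(\Phi')^p\,F\circ\Phi$ is, up to a unimodular constant, a product of these operators. Taking $F=1$ gives $(\Phi')^p\in H^1$ for $|p|<1$. Since $|\Phi'(z)|^{\pm1}=O(1/(1-|z|))$ by the Schwarz--Pick lemma and Koebe's theorem, we get $\beta_\Phi(p)\le\max\{0,|p|-1\}$ for real $p$. Finally, $\arg\Phi'$ is bounded by Lemma~\ref{arg}, so $\beta_\Phi(p)=\beta_\Phi(\Re p)$ for complex $p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} A. Aleman and A. Kouroupis, \emph{Brennan's conjecture holds for semigroups of holomorphic functions}, arXiv:2409.15074 (2024).
\bibitem{Bea} A. F. Beardon, \emph{The Schwarz--Pick lemma for derivatives}, Proc. Amer. Math. Soc. \textbf{125} (1997), 3255--3256.
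\bibitem{BP} E. Berkson and H. Porta, \emph{Semigroups of analytic functions and composition operators}, Michigan Math. J. \textbf{25} (1978), 101--115.
\bibitem{Ber} D. Bertilsson, \emph{On Brennan's conjecture in conformal mapping}, Ph.D. thesis, KTH, Stockholm, 1999.
\bibitem{BIPS} I. Binder, O. Ivrii, I. Prause and S. Smirnov, \emph{Brennan's conjecture and the universal integral means spectrum}, arXiv:2610.23853 (2026).
\bibitem{BCD} F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal, \emph{Continuous semigroups of holomorphic self-maps of the unit disc}, Springer, 2020.
\bibitem{Bre} J. E. Brennan, \emph{The integrability of the derivative in conformal mapping}, J. London Math. Soc. (2) \textbf{18} (1978), 261--272.
\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, \emph{The Cauchy transform}, American Mathematical Society, 2006.
\bibitem{CK} J. Clunie and F. R. Keogh, \emph{On starlike and convex schlicht functions}, J. London Math. Soc. \textbf{35} (1960), 229--233.
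\bibitem{Gar} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, 2007.
\bibitem{Hay} W. K. Hayman, \emph{On functions with positive real part}, J. London Math. Soc. \textbf{36} (1961), 35--48.
\bibitem{Keo} F. R. Keogh, \emph{Some theorems on conformal mapping of bounded star-shaped domains}, Proc. London Math. Soc. (3) \textbf{9} (1959), 481--491.
\bibitem{Lit} J. E. Littlewood, \emph{On the coefficients of schlicht functions}, Quart. J. Math. \textbf{9} (1938), 14--20.
\bibitem{Mak} N. G. Makarov, \emph{A note on integral means of the derivative in conformal mapping}, Proc. Amer. Math. Soc. \textbf{96} (1986), 233--236.
\bibitem{OAI} OpenAI, \emph{Brennan's conjecture and sharp inverse-square integral means}, preprint (2026), \url{https://github.com/openai/math}.
\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
\bibitem{Rud} W. Rudin, \emph{The radial variation of analytic functions}, Duke Math. J. \textbf{22} (1955), 235--242.
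\bibitem{Shi} S. Shimorin, \emph{Weighted composition operators associated with conformal mappings}, Quadrature domains and their applications, Oper. Theory Adv. Appl. \textbf{156}, Birkh\"auser, 2005, 217--237.
\bibitem{Var} N. Th. Varopoulos, \emph{A remark on functions of bounded mean oscillation and bounded harmonic functions}, Pacific J. Math. \textbf{74} (1978), 257--259.
\end{thebibliography}
\end{document}
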